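# Progress for Timeout Asynchronous Session Types: A Proof by Cancelling the First Message

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timeout Asynchronous Session Types (TOAST), due to Pears, Bocchi, Murgia and King, admit mixed-choice by using clocks to keep sending and receiving apart. Their central theorem says that a well-formed type composed with its dual satisfies progress. The published proof takes twenty lemmas and maintains a coinductive compatibility relation over queues of arbitrary length. We give a self-contained proof in three lemmas which needs no such relation. The first message of a run can be cancelled against its reception, leaving a shorter run from another pair of dual types. Progress then follows by induction, for every initial valuation against which the type is well-formed.

*Key words and phrases:* Session types · Mixed-choice · Timeouts · Progress

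## 1. Introduction

A state that offers both to send and to receive is hazardous under asynchronous communication: the two parties may send at once, and each may find a message it no longer expects. Classical progress theorems for communicating machines therefore exclude such states [GMY84]. A timeout, however, needs one, since a party listens until a deadline and speaks afterwards.

Pears, Bocchi, Murgia and King [PBMK25], extending [PBK23], resolve this with Timeout Asynchronous Session Types (TOAST). A choice may mix directions, provided that no clock valuation enables both. Their *Progress of Systems* theorem states that a well-formed type, run against its dual, never gets stuck.

Their proof extends a run by one transition at its *end*. It must therefore describe the systems that can arise mid-run, including everything in their queues, and show that each transition preserves the description. We shorten a run at its *beginning*, where the queues are empty and the parties are dual. After the first send, the recipient can neither send nor let time pass until it takes the message. That send and its reception can then be deleted together.

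**Contributions.**

- We prove the progress theorem for the full language of TOAST, including recursion, delegation and unbounded queues. No lemma of [PBMK25] is assumed.
- We remove the compatibility relation and the preservation lemmas for systems. The proof never asks whether a message behind the head of a queue can be received.
- The same induction shows that at most one queue is ever non-empty, and that its head can be received at once.

Our subject is the theorem on types. The separate subject reduction result of [PBMK25] is not reproved here. With the typing rules as printed it has a counterexample, which we record in Appendix B.

**Outline.** Section 2 recalls TOAST, states the theorem and illustrates the argument. Section 3 compares it with earlier proofs, and Section 4 concludes. The complete proof is in Appendix A.

## 2. Timeout Asynchronous Session Types (TOAST)

The definitions up to and including Section 2.3 are those of [PBMK25, Section 2].

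**Clocks & Constraints.** A valuation $\nu$ assigns a non-negative real to each of finitely many clocks, and $\nu_0$ assigns $0$ to all of them. Delays $t,t'$ range over $\mathbb R_{\ge0}$. The valuation $\nu+t$ advances every clock by $t$, and $\nu[\lambda\mapsto0]$ resets the clocks in the set $\lambda$.

Constraints $\delta,\gamma$ are Boolean combinations of $\mathtt{true}$, $x>n$, $x=n$, $x-y>n$ and $x-y=n$, with $n\in\mathbb Q_{\ge0}$. We use $\models$ for both satisfaction and entailment. The past ${\downarrow}\delta$ holds at $\nu$ when $\nu+t\models\delta$ for some $t$. The constraint $\delta[\lambda\mapsto0]$ holds at the valuations $\nu[\lambda\mapsto0]$ with $\nu\models\delta$.

### 2.1. Syntax of TOAST

Types $S$, messages $m$, payloads $T$ and directions $\square$ are given by:

$$
\begin{aligned}
S&::=\{\square_i\,m_i(\delta_i,\lambda_i).S_i\}_{i\in I}\mid\mu\alpha.S\mid\alpha\mid\mathtt{end}
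&\qquad m&::=l\langle T\rangle\\
T&::=(\delta,S)\mid\mathtt{Unit}\mid\mathtt{Nat}\mid\mathtt{Bool}\mid\dots
&\square&::={!}\mid{?}
\end{aligned}
$$

A choice has at least one option, and its messages $m_i=l_i\langle T_i\rangle$ carry distinct labels. A payload $(\delta,S)$ delegates a session. As in [PBMK25, Appendix A], bound variables may be renamed and types are *contractive*: no subterm has the form $\mu\alpha_1\dots\mu\alpha_n.\alpha_k$ with $1\le k\le n$.

### 2.2. Semantics of TOAST

*Configurations.* A configuration $s=(\nu,S)$ performs actions $\square m$ and delays $t$. Below, $\ell$ stands for either.

$$
\frac{j\in I\qquad\nu\models\delta_j}
{(\nu,\{\square_i\,m_i(\delta_i,\lambda_i).S_i\}_{i\in I})\xrightarrow{\square_jm_j}(\nu[\lambda_j\mapsto0],S_j)}\ [\mathtt{act}]
$$

$$
\frac{(\nu,S[\mu\alpha.S/\alpha])\xrightarrow{\ell}s'}{(\nu,\mu\alpha.S)\xrightarrow{\ell}s'}\ [\mathtt{unfold}]
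\qquad
(\nu,S)\xrightarrow{t}(\nu+t,S)\ \ [\mathtt{tick}]
$$

We write $s+t$ for $(\nu+t,S)$. A configuration is *future-enabled* (fe) if it can perform an action after some delay.

*Configurations with queues.* A *party* $(s,M)$ pairs a configuration with a FIFO queue $M$ of incoming messages.

$$
\frac{s\xrightarrow{!m}s'}{(s,M)\xrightarrow{!m}(s',M)}\ [\mathtt{send}]
\qquad
\frac{s\xrightarrow{?m}s'}{(s,m;M)\xrightarrow{\tau}(s',M)}\ [\mathtt{recv}]
\qquad
(s,M)\xrightarrow{?m}(s,M;m)\ \ [\mathtt{que}]
$$

Rule $[\mathtt{time}]$ derives $(s,M)\xrightarrow{t}(s',M)$ from $s\xrightarrow{t}s'$ under two conditions:

- *(persistency)* if $s$ is fe, then so is $s'$;
- *(urgency)* for every $t'<t$, the party $(s+t',M)$ has no $\tau$-transition.

*Systems.* A system $\mathbf S_1\mid\mathbf S_2$ consists of two parties. Its rules are the following, together with the mirror images of the first two.

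$$
\frac{\mathbf S_1\xrightarrow{!m}\mathbf S_1'\quad\mathbf S_2\xrightarrow{?m}\mathbf S_2'}{\mathbf S_1\mid\mathbf S_2\xrightarrow{\tau}\mathbf S_1'\mid\mathbf S_2'}\ [\mathtt{com}]
\qquad
\frac{\mathbf S_1\xrightarrow{\tau}\mathbf S_1'}{\mathbf S_1\mid\mathbf S_2\xrightarrow{\tau}\mathbf S_1'\mid\mathbf S_2}\ [\mathtt{par}]
\qquad
\frac{\mathbf S_1\xrightarrow{t}\mathbf S_1'\quad\mathbf S_2\xrightarrow{t}\mathbf S_2'}{\mathbf S_1\mid\mathbf S_2\xrightarrow{t}\mathbf S_1'\mid\mathbf S_2'}\ [\mathtt{wait}]
$$

We call these three kinds of step a *send*, a *reception* and a *delay*, respectively.

### 2.3. Duality, Well-formedness, and Progress

**Definition 2.1** (Duality). The dual $\overline S$ results from exchanging $!$ and $?$ everywhere in $S$ except inside payloads. The dual of $s=(\nu,S)$ is $\overline s=(\nu,\overline S)$.

The formation rules derive judgements $A;\delta\vdash S$, where $A$ assigns constraints to distinct recursion variables:

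$$
A;\mathtt{true}\vdash\mathtt{end}\ \ [\mathtt{end}]
\qquad
A,\alpha:\delta;\ \delta\vdash\alpha\ \ [\mathtt{var}]
\qquad
\frac{A,\alpha:\delta;\ \delta\vdash S}{A;\delta\vdash\mu\alpha.S}\ [\mathtt{rec}]
$$

Rule $[\mathtt{choice}]$ derives

$$A;\ {\downarrow}\textstyle\bigvee_{i\in I}\delta_i\ \vdash\ \{\square_i\,m_i(\delta_i,\lambda_i).S_i\}_{i\in I}$$

from three premises:

- *(feasibility)* for each $i$ there is $\gamma_i$ with $A;\gamma_i\vdash S_i$ and $\delta_i[\lambda_i\mapsto0]\models\gamma_i$;
- *(mixed-choice)* for $i\ne j$, either $\delta_i\wedge\delta_j$ is unsatisfiable or $\square_i=\square_j$;
- *(delegation)* for each payload $T_i=(\delta',S')$ there is $\gamma'$ with $\emptyset;\gamma'\vdash S'$ and $\delta'\models\gamma'$.

**Definition 2.2** (Well-formed Configurations). The configuration $(\nu,S)$ is *well-formed*, or $S$ is *well-formed against* $\nu$, when $\nu$ satisfies some $\delta$ for which $\emptyset;\delta\vdash S$.

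**Definition 2.3** (Progress). A party is *final* when its queue is empty and its type is $\mathtt{end}$ up to unfolding. A system *satisfies progress* when every system reachable from it either has two final parties, or can perform some delay $t\ge0$ followed by a $\tau$-transition.

**Theorem 2.4** (Progress of Systems). *For every valuation $\nu$ and every type $S$ well-formed against $\nu$, the system $((\nu,S),\emptyset)\mid((\nu,\overline S),\emptyset)$ satisfies progress.*

The theorem of that name in [PBMK25] is the case $\nu=\nu_0$. Their appendix also states it for general $\nu$.

### 2.4. Cancellation

The proof distinguishes two kinds of system. Throughout, a recursive type is identified with its unfolding, as justified in Appendix A.1.

**Definition 2.5** (Dual & Pending Systems). A system is *dual* if it has the form

$$D(s)=(s,\emptyset)\mid(\overline s,\emptyset)$$

with $s$ well-formed. It is *pending* if one party has an empty queue and the other can perform a reception.

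**Lemma 2.6** (Cancellation). *Every system reachable from a dual system is dual or pending.*

A pending system can move at once, and a dual system has either finished or can wait and then send. So the lemma yields Theorem 2.4.

Being dual or pending is not preserved by single transitions, since an arbitrary pending system may hold an unexpected message second in its queue. Working from the beginning of the run lets us prove this weak property directly, without strengthening it to an invariant.

**Example 2.7** (Cancelling a Timeout). With a single clock $x$, let

$$S=\{\,?\mathit{data}(x<3,\emptyset).\mathtt{end},\ \ !\mathit{timeout}(x\ge3,\{x\}).S'\,\},
\qquad S'=\ !\mathit{retry}(x\le1,\emptyset).\mathtt{end}.$$

One run from $D(\nu_0,S)$ is

$$\text{delay }3,\quad\text{send }\mathit{timeout},\quad\text{send }\mathit{retry},\quad\text{receive }\mathit{timeout},\quad\text{receive }\mathit{retry}.$$

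Removing the delay leaves a run from $D(\nu_0+3,S)$. Removing the two *timeout* steps leaves a run from $D(\nu_0,S')$. Removing the two *retry* steps leaves the empty run from $D(\nu_0,\mathtt{end})$. All four runs end in the same system. △

## 3. Related Work

**Proofs of progress for TOAST.** The proofs we know of are those of [PBK23, PBMK25], which adapt the compatibility relation of [BMVY19]. In [PBMK25], compatibility is the largest relation satisfying four conditions. Together they say that one queue is empty, and that consuming the whole of the other makes the parties dual. Compatibility and well-formedness are each shown to survive every transition of a system. The delicate step is a send into a queue that is already non-empty, since the new message must be receivable after all the earlier ones.

Lemma 2.6 replaces this part of the development. Sends into a non-empty queue are copied into the shorter run without being examined. The facts about a single configuration in Lemmas A.1 and A.2 have counterparts in [PBMK25]. We prove them directly, using only unfolding at the root, in place of a two-way substitution lemma and an unfolding congruence.

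**Timed semantics.** Murgia [Mur18] shows that, with urgent inputs, synchronous progress of timed session types implies asynchronous progress. His types have no mixed-choice. His proof also preserves an invariant, defined through the configurations left after consuming the queues. The observation that urgency stops time while a receivable message is queued appears there and in [PBMK25], and we use it too.

**Half-duplex systems.** Reordering independent steps is a classical technique, going back at least to Lipton [Lip75]. For untimed machines, progress in the absence of mixed states is due to Gouda, Manning and Yu [GMY84]. Cécé and Finkel [CF05] study half-duplex systems, and Lozes and Villard [LV11] relate them to contracts and session behaviours. Closest to our argument are the *greedy* executions of Di Giusto, Germerie Guizouarn and Lozes [DGL21], in which each reception is rescheduled to follow its send directly.

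The idea of rescheduling belongs to this literature. Our contribution is to apply it only to the first message of a timed run and then restart from a dual system. The half-duplex property is then a conclusion of the induction, and need not be established beforehand.

## 4. Conclusion

Progress for TOAST follows from one induction on runs, in which each condition of the theory has a single role. Feasibility and persistency keep configurations well-formed under actions and delays, respectively. The mixed-choice premise and urgency prevent the recipient of the first message from sending and from waiting, respectively. The delegation premise makes payloads closed, so that duality commutes with unfolding.

**Future Work.** It remains to amend the typing rules in view of Appendix B, and to see whether cancellation also helps at the level of processes.

## Appendix A. Proof of Type Progress

### A.1. Recursive Types

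**Lemma A.1.** *Let $\emptyset;\delta\vdash\mu\alpha.S$ and $U=S[\mu\alpha.S/\alpha]$. Then $\emptyset;\delta\vdash U$, and $\overline U$ is the unfolding of $\overline{\mu\alpha.S}$.*

*Proof.* By (delegation), all payloads are closed, so the substitution leaves them alone. Outside payloads, duality only exchanges directions, which commutes with substitution. This gives the second claim.

For the first, let $\mathcal D$ be the given derivation. Its last premise is $\alpha:\delta;\ \delta\vdash S$, in whose derivation each free occurrence of $\alpha$ comes from an axiom $A,\alpha:\delta;\ \delta\vdash\alpha$. In that derivation, delete $\alpha:\delta$ from the environments and substitute $\mu\alpha.S$ for $\alpha$. Replace each such axiom by a copy of $\mathcal D$, with its bound variables renamed apart from $A$ and with $A$ added to its environments. Derivations for payloads are left as they are. No constraint has changed, so every rule instance remains valid, and the conclusion is $\emptyset;\delta\vdash U$. ∎

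Well-formed types are closed, and transitions keep them closed. By contractiveness, unfolding a closed recursive type lowers the number of its leading $\mu$'s. Repeated unfolding therefore ends in a choice or in $\mathtt{end}$, which we call the *head* of the type.

Call two configurations equivalent if they have the same valuation and the same head. By $[\mathtt{unfold}]$, equivalent configurations have the same actions, with the same targets. By $[\mathtt{tick}]$ and $[\mathtt{unfold}]$, a configuration $s$ can always delay by $t$, and every result is equivalent to $s+t$. The rules for parties and systems inspect a configuration only through these transitions, so they respect the equivalence.

We may thus identify each configuration with the one whose type is its head. By Lemma A.1, passing to the head preserves well-formedness and, on well-formed configurations, commutes with duality. A party with head $\mathtt{end}$ and an empty queue is final.

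### A.2. Well-formed Configurations

**Lemma A.2.** *If $s$ is well-formed, then so is $\overline s$, and the following hold.*

1. *For each $t\ge0$, the configuration $s+t$ is well-formed if and only if it has type $\mathtt{end}$ or is fe.*
2. *If $s\xrightarrow{\square m}r$, then $r$ is well-formed and is determined by $s$ and $m$. Moreover $\overline s\xrightarrow{\overline\square m}\overline r$, where $\overline\square$ is the opposite direction.*
3. *All actions that $s$ can perform have the same direction.*

*Proof.* Let $s=(\nu,S)$. The formation rules test directions only for equality, so a derivation for $S$ gives one for $\overline S$ with the same constraints.

If $S=\mathtt{end}$, then (1) holds by $[\mathtt{end}]$ and there are no actions. Otherwise $S$ is a choice, and every derivation for it ends with $[\mathtt{choice}]$.

1. The constraint ${\downarrow}\bigvee_i\delta_i$ holds at $\nu+t$ exactly when $s+t$ is fe.
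2. The label of $m$ determines the option $j$ taken. We have $\nu\models\delta_j$ and $r=(\nu[\lambda_j\mapsto0],S_j)$, which is well-formed by (feasibility). Option $j$ of $\overline S$ has the same message, guard and resets, the opposite direction, and continuation $\overline{S_j}$.
3. The guards of two enabled options are both satisfied by $\nu$, so their directions agree by (mixed-choice). ∎

### A.3. System Progress

**Lemma 2.6** (Cancellation). *Every system reachable from a dual system is dual or pending.*

*Proof.* We use induction on the length $n$ of a run from $D(s)$ to a system $Z$, for all well-formed $s$ at once. If $n=0$, then $Z$ is dual. A delay of $0$ changes nothing and can be deleted, so we assume that all delays in the run are positive. The queues start empty, so the first step is a delay or a send.

*Case 1. The first step is a delay $t$.* By Lemma A.2(1), $s$ has type $\mathtt{end}$ or is fe. By (persistency), the same holds of $s+t$, which is therefore well-formed. The step leads to $D(s+t)$, and the induction hypothesis applies to the remaining $n-1$ steps.

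*Case 2. The first step is a send.* Exchanging the parties turns $D(s)$ into $D(\overline s)$, so we may assume that the left party sends, say $s\xrightarrow{!m}r$. By Lemma A.2(2), $r$ is well-formed and $\overline s\xrightarrow{?m}\overline r$. The step leads to $(r,\emptyset)\mid(\overline s,m)$, which has the form

$$(u,\emptyset)\mid(\overline s,\ m;M).\tag{$*$}$$

Every system of this form is pending, whatever $u$ and $M$ are. In such a system:

- the right party cannot send, by Lemma A.2(3) for $\overline s$;
- no positive delay is possible, by (urgency) with $t'=0$;
- the left party has nothing to receive.

The only possible steps are therefore a send by the left party, which keeps the form $(*)$, and the reception of $m$.

If the run never takes that reception, then $Z$ has the form $(*)$ and is pending. Otherwise the run begins

$$D(s)\ \to\ (r,\emptyset)\mid(\overline s,m)\ \to^{k}\ (u,\emptyset)\mid(\overline s,\ m;M)\ \to\ (u,\emptyset)\mid(\overline r,M),$$

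where the $k\ge0$ middle steps send the messages of $M$. The last step leads to $\overline r$ by the uniqueness in Lemma A.2(2).

Rule $[\mathtt{que}]$ puts no condition on the recipient, so the same $k$ sends give

$$D(r)=(r,\emptyset)\mid(\overline r,\emptyset)\ \to^{k}\ (u,\emptyset)\mid(\overline r,M).$$

Appending the rest of the original run, we reach $Z$ from $D(r)$ in $n-2$ steps. The induction hypothesis applies. ∎

**Theorem 2.4** (Progress of Systems). *For every valuation $\nu$ and every type $S$ well-formed against $\nu$, the system $((\nu,S),\emptyset)\mid((\nu,\overline S),\emptyset)$ satisfies progress.*

*Proof.* Let $Z$ be a reachable system. By Lemma 2.6, it is pending or dual.

If $Z$ is pending, it can delay by $0$, which $[\mathtt{time}]$ always allows, and then perform a reception.

Suppose that $Z=D(s)$. If $s$ has type $\mathtt{end}$, both parties are final. Otherwise $s$ is fe by Lemma A.2(1), so $s+t$ can perform an action $\square m$ for some $t$. By Lemma A.2(1) and (2), $s+t$ is well-formed and $\overline s+t$ can perform $\overline\square m$. Both are thus fe, so (persistency) holds for both parties. The queues are empty, so (urgency) holds as well. Hence $Z\xrightarrow{t}D(s+t)$. One of $\square$ and $\overline\square$ is $!$, so $[\mathtt{send}]$, $[\mathtt{que}]$ and $[\mathtt{com}]$ give a $\tau$-transition from $D(s+t)$. ∎

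**Remark A.3** (Compatible Systems). Progress is also asserted in [PBMK25, Appendix A] for any well-formed compatible parties, and this follows too. Up to exchanging the parties, such a system is $(u,\emptyset)\mid(s,\ m_1;\dots;m_k)$ with $s\xrightarrow{?m_1}\cdots\xrightarrow{?m_k}\overline u$. By Lemma A.2(2), it is reachable from $D(\overline s)$ by $k$ sends, so it inherits progress.

## Appendix B. Example Derivation: Subject Reduction

This appendix is independent of the proof above. It uses the calculus and typing rules of [PBMK25, Sections 3 and 5]. Subject reduction, as stated there, says that $\emptyset;\theta\vdash P\blacktriangleright\emptyset$ and $(\theta,P)\to(\theta',P')$ imply $\emptyset;\theta'\vdash P'\blacktriangleright\emptyset$.

Rule $[\mathtt{Branch}]$ checks a receiving process with several branches against a choice. Each option whose guard holds *at the current valuation* must be a receive with a matching, well-typed branch. Options that become enabled later are not checked.

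For distinct labels $a,b,c$, let

$$B=q^{\infty}\triangleright\{b:\mathtt 0,\ c:\mathtt 0\},\qquad
K[P]=(\nu pq)\,(P\mid B\mid pq:\emptyset\mid qp:\emptyset).$$

The process $K[\mathtt{delay}(1).\,p\triangleleft a.\mathtt 0]$ is well-typed with empty environments. In $[\mathtt{Res}]$, take $p:(\nu_0,S)$ and $q:(\nu_0,\overline S)$ with $S={!a}(x=1,\emptyset).\mathtt{end}$. The sender is typed by $[\mathtt{Del}\text{-}t]$, $[\mathtt{VSend}]$, $[\mathtt{Weak}]$ and $[\mathtt{End}]$, and the queues by $[\mathtt{Empty}]$. Rule $[\mathtt{Branch}]$ types $B$ vacuously, because no guard holds at $\nu_0$.

By $[\mathtt{Delay}]$ and $[\mathtt{Str}]$, this process reduces in one time unit to $K[p\triangleleft a.\mathtt 0]$, which has no typing. Indeed, its queues are empty, so $[\mathtt{Res}]$ forces $p$ and $q$ to have dual types and equal valuations. Typing the sender forces $!a$ to be enabled at $p$, so $?a$ is enabled at $q$. Rule $[\mathtt{Branch}]$ then requires $a\in\{b,c\}$, which is false.

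Subject reduction therefore needs a change to the printed rules. Theorem 2.4 concerns types alone and is unaffected.
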